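\documentclass[12pt]{iopart}
\begin{document}

\title[Letter to the Editor]{Generalized linearizing transformations of arbitrary
degree for second order nonlinear ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized linearizing transformation (GLT) $X=F(t,x)$,
$dT=G(t,x,\dot{x})dt$ when $G$ is a polynomial of arbitrary degree in $\dot{x}$.
We treat all equations $\ddot{x}+\Phi=0$ with $\Phi$ polynomial in $x$ and
$\dot{x}$ and analytic in $t$. If degree one does not suffice, only one value of
the least degree is possible, and it can be read off from the coefficients. The
equations that need a higher degree are given by two normal forms and one class
of Li\'enard equations, for which we obtain a finite rank test. Two examples show
that every degree occurs and that the Li\'enard class cannot be reduced to the
normal forms.
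\end{abstract}

Whether a nonlinear ordinary differential equation can be linearized depends on
the transformations one allows. Once the new independent variable may depend
polynomially on the velocity, there is a separate problem for each degree, and
three questions arise: (i) is every degree really needed, (ii) how far must one
raise the degree before concluding that a given equation is not linearizable, and
(iii) what do the linearizable equations look like? In this letter we answer
these questions for second order nonlinear ODEs (SNODEs) of the form
\begin{eqnarray}
\ddot{x}+\Phi(t,x,\dot{x})=0,\qquad \Phi=\sum_j A_j(t,x)\dot{x}^j, \label{ode}
\end{eqnarray}
where the sum is finite and the $A_j$ are polynomials in $x$ whose coefficients
are arbitrary analytic functions of $t$.

The conditions for reducing an SNODE to the free particle equation
$d^2X/dT^2=0$ are due to Lie for point transformations, and to Duarte, Moreira
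and Santos \cite{DMS} for generalized Sundman transformations. Chandrasekar,
Senthilvelan and Lakshmanan \cite{CSL} included both in the {\it generalized
linearizing transformation} (GLT)
\begin{eqnarray}
X=F(t,x),\qquad dT=G(t,x,\dot{x})dt. \label{glt}
\end{eqnarray}
We say that (\ref{glt}) has {\it degree} $n$ if $G$ is a polynomial of degree $n$
in $\dot{x}$. Degree one was worked out in \cite{CSL}, and higher degrees were
left open. The passage from first integrals to GLTs was developed in \cite{CSL2}.

Degree one amounts to a first integral which is fractional-linear in $\dot{x}$,
and it is by now well understood. Muriel and Romero \cite{MR} characterized such
integrals for equations quadratic in $\dot{x}$. Kruglikov \cite{Kr} gave a
criterion for geodesic equations. Falla Luza and Loray \cite{FL} showed that there
are at most two, up to M\"obius maps, unless the equation is point linearizable.
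Conditions for quadratic integrals of non-autonomous Li\'enard type equations are
given in \cite{SGK}. All these results fix the degree in advance. Without fixing
it, Demina \cite{De} classified the Liouvillian integrals, and the Darboux
integrals with a factor $e^{\omega t}$, of autonomous polynomial Li\'enard
equations. That classification is complete only for equations which are not
resonant at infinity.

Here the degree is unbounded, the equation may depend on time, and the resonant
equations are included. The function $F$ and the coefficients of $G$ may be any
holomorphic functions on an open set of the $(t,x)$ plane, which we shrink
whenever convenient.

To state the results, call two equations {\it affinely equivalent} if they are
related by $t\to\tau(t)$, $x\to\xi_1(t)x+\xi_0(t)$. Call a pair of integers
$(n_1,n_2)$ {\it admissible}, of degree $N$, if
\begin{eqnarray}
\fl n_1>n_2\geq1,\quad \gcd(n_1,n_2)=1,\quad N=n_1+n_2,
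\qquad\mbox{or}\qquad n_2=-1,\quad N=n_1\geq2. \label{pair}
\end{eqnarray}
We write $y=\dot{x}$ and $D=\partial_t+y\partial_x-\Phi\partial_y$.

\medskip
{\it (A) Suppose that (\ref{ode}) has no GLT of degree at most one. Then it has a
GLT of some degree if and only if one of the following holds.

(a) It is affinely equivalent to
\begin{eqnarray}
\ddot{x}+a'(x)\dot{x}^2+g(x)=0, \label{nfa}
\end{eqnarray}
where $a$ and $g$ are polynomials.

(b) It is affinely equivalent to
\begin{eqnarray}
\ddot{x}+a'\dot{x}^2+(n_1-n_2)(h'+a'h)\dot{x}-n_1n_2h(h'+a'h)=0, \label{nfb}
\end{eqnarray}
where $a(x)$ and $h(x)$ are polynomials, $a'\neq0$ and $(n_1,n_2)$ is admissible.

(c) It is a Li\'enard equation
\begin{eqnarray}
\ddot{x}+f(t,x)\dot{x}+g(t,x)=0 \label{lien}
\end{eqnarray}
in which $f$ and $g$ have leading terms $f_0x^{\ell-1}$ and $g_0x^{2\ell-1}$,
$\ell\geq2$, such that
\begin{eqnarray}
n_1n_2f_0^2+\ell(n_1-n_2)^2g_0=0 \label{res}
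\end{eqnarray}
for an admissible pair, and the linear system
\begin{eqnarray}
DP=\lambda P,\qquad P=\sum_{i+\ell j\leq\ell N}P_{ij}(t)x^iy^j, \label{test}
\end{eqnarray}
has two linearly independent solutions. Here $\lambda=0$ if $n_2>0$. If $n_2=-1$,
it is required that $r_t+rr_x+fr+g=0$ have a solution $r$, polynomial in $x$, with
leading term $-f_0x^\ell/(\ell(N+1))$, and then $\lambda=-f-r_x$.

The least degree of a GLT is $2$ in case (a), and $N$ in cases (b) and (c).}

\medskip
{\it (B) Every integer $N\geq2$ is the least degree for some equation
(\ref{lien}).}

\medskip
{\it (C) If (\ref{lien}) has a GLT with $G$ rational in $\dot{x}$, then it has one
with $G$ polynomial in $\dot{x}$, except possibly when $\deg g=2\deg f+1\geq3$
and the roots of $\ell z^2+f_0z+g_0$ are distinct and have a positive rational
ratio.}

\medskip
The pair is determined by (\ref{res}) in case (c) and by (\ref{ratio}) below in
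case (b). {\it Thus the infinite sequence of linearization problems reduces to
degree one and a single further degree.} The integrability of (\ref{nfa}) and of
the Chiellini type equation (\ref{nfb}) is classical \cite{Ch}. What we add is
that the list is exhaustive, together with the exact degree. Our proof uses
Puiseux series at $x=\infty$ as in \cite{De}, the approximate roots of Abhyankar
and Moh \cite{AM}, and differentials in the manner of Ax and Rosenlicht
\cite{AR}.

We begin by passing to first integrals. The transformation (\ref{glt}) linearizes
(\ref{ode}) exactly when $dT/dX=G/(F_t+F_xy)$ is a non-constant first integral.
For polynomial $G$ this integral has the form
\begin{eqnarray}
R=P\qquad\mbox{or}\qquad R=\frac{P}{y-r(t,x)}, \label{shape}
\end{eqnarray}
with $P$ polynomial in $y$. Conversely, an integral (\ref{shape}) gives a GLT of
degree $\deg_yP$. In the first case take $F=t$ and $G=P$. In the second take a
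solution of $F_t+rF_x=0$ with $F_x\neq0$, and $G=F_xP$.

This proves the `if' part of (A). Indeed, (\ref{nfa}) and (\ref{nfb}) have the
respective integrals
\begin{eqnarray}
e^{2a}y^2+2\int e^{2a}g\,dx,\qquad
e^{(n_1+n_2)a}(y+n_1h)^{n_1}(y-n_2h)^{n_2}. \label{ints}
\end{eqnarray}
System (\ref{test}) always has the solution $1$ or $y-r$, and the quotient of a
second solution by this one has the form (\ref{shape}).

For the converse, let $R$ be an integral (\ref{shape}) with $n=\deg_yP\geq2$ least.
It has a pole of order $s=n$ or $s=n-1$ at $y=\infty$. Therefore
$\Phi=(R_t+yR_x)/R_y$ is at most quadratic in $y$. Put $a=\int_0^xA_2dx$ and
$E=e^a$. Expanding $DR=0$ at $y=\infty$ we get
\begin{eqnarray}
R=\alpha(t)E^s\rho,\qquad \rho=\sum_{k\geq0}c_ky^{s-k},\qquad c_0=1, \label{exp}\\
\fl (\partial_x+kA_2)c_k=-\Big(\partial_t+\frac{\dot{\alpha}}{\alpha}+sa_t\Big)c_{k-1}
+(s-k+1)A_1c_{k-1}+(s-k+2)A_0c_{k-2}, \label{rec}
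\end{eqnarray}
where $c_{-1}=0$.

Let $K$ be the algebraic closure of the field of meromorphic functions of $t$, and
let ${\cal L}$ be the algebraically closed field of formal Puiseux series in $1/x$
over $K$. For $\phi\in{\cal L}$ we write $\phi=O(x^\gamma)$ if its degree in $x$
satisfies $\deg\phi\leq\gamma$, and $\phi=o(x^\gamma)$ if $\deg\phi<\gamma$. We
shall often use
\begin{eqnarray}
\phi_t/\phi=O(1),\qquad \phi_x/\phi=(\deg\phi)/x+o(1/x). \label{log}
\end{eqnarray}

Call $\alpha E^s\rho$ a {\it formal integral} if $\rho\in{\cal L}(y)$ satisfies
(\ref{exp}) and (\ref{rec}), so that
$D\rho/\rho=-\dot{\alpha}/\alpha-s(a_t+A_2y)$. Factorize
$\rho=\prod_{i=1}^M(y-Y_i)^{m_i}$ with distinct $Y_i\in{\cal L}$ and non-zero
integers $m_i$. Since $D\rho/\rho$ has no finite poles, each $Y_i$ solves
\begin{eqnarray}
Y_t+YY_x+A_2Y^2+A_1Y+A_0=0. \label{inv}
\end{eqnarray}
Every solution of (\ref{inv}) satisfies
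\begin{eqnarray}
D(y-Y)=-\big(A_2(y+Y)+A_1+Y_x\big)(y-Y), \label{cof}
\end{eqnarray}
and summing over the factors of $\rho$ gives
\begin{eqnarray}
\sum_im_i(Y_{i,x}+A_2Y_i)+s(A_1-a_t)=\dot{\alpha}/\alpha. \label{mean}
\end{eqnarray}
Finally, two solutions of (\ref{inv}) with difference
$\Delta=Y-\tilde{Y}\neq0$ satisfy
\begin{eqnarray}
A_2(Y+\tilde{Y})+A_1+Y_x+\tilde{Y}\Delta_x/\Delta+\Delta_t/\Delta=0. \label{diff}
\end{eqnarray}

Let us first take {\it the case $A_2=0$}, which is equation (\ref{lien}). In order
to prove (C) at the same time, we allow $R$ to be any non-constant integral
rational in $y$. If $R$ is finite at $y=\infty$, its value there is a function
$\alpha(t)$, and if this is constant we replace $R$ by $1/(R-\alpha)$. So
(\ref{exp}) holds with either $s\geq1$, or $s=0$ and $\dot{\alpha}\neq0$.

By (\ref{rec}) all $c_k$ lie in $K[x]$. A series in $1/y$ is rational exactly when
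its Hankel matrix has finite rank, so $\rho\in K(x)(y)$. At each finite place of
$K(x)$ the series converges for $|y|>1$, so its poles are integral over $K[x]$
(Fatou's lemma). Hence $R=P/Q$ with coprime $P,Q\in K[x,y]$ and $Q$ monic in $y$.

Put $\ell=\max\{\deg f+1,(\deg g+1)/2\}$. We may assume $\ell>1$, since otherwise
the equation is linear. Let $f_0$ and $g_0$ be the coefficients of $x^{\ell-1}$ in
$f$ and of $x^{2\ell-1}$ in $g$. They are not both zero. A solution of (\ref{inv})
is $O(x^\ell)$, for otherwise $YY_x$ would dominate the other terms. It therefore
equals $z_ix^\ell+o(x^\ell)$, where $z_1,z_2$ are the roots of
\begin{eqnarray}
\ell z^2+f_0z+g_0=0. \label{char}
\end{eqnarray}
We say that it has type $i$. For two distinct solutions of the same type, the
coefficient of $x^{\ell-1}$ in (\ref{diff}) gives
\begin{eqnarray}
z_i\deg\Delta=\ell z_{3-i},\qquad\mbox{so that}\qquad
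\deg\Delta=\sigma_i:=\ell z_{3-i}/z_i. \label{gap}
\end{eqnarray}
In particular, there is at most one solution of type $i$ if $z_i=0$ or if
$z_1=z_2$.

If $z_1=z_2$, then $\rho=(y-Y_1)^s$ with $s\geq1$. Relation (\ref{mean}) gives
$z_1=0$, so $f_0=g_0=0$, which is impossible. Thus $z_1\neq z_2$. Let $\nu_i$ be
the sum of the exponents of the factors of $\rho$ of type $i$. The coefficient of
$x^{\ell-1}$ in (\ref{mean}) yields
\begin{eqnarray}
\nu_1z_2+\nu_2z_1=0,\qquad \nu_1+\nu_2=s. \label{bal}
\end{eqnarray}

Suppose $s=0$. Then $\nu_1=\nu_2=0$, so $\sum m_iY_i$ is a sum of differences of
solutions of equal type. By (\ref{mean}) it has degree one. Hence
$1\leq\sigma_i<\ell$ for some $i$, with $\sigma_i$ rational, and this is the
exception in (C). For later use we note that if $R$ is fractional-linear there is
only one difference, and then $\sigma_i=1$.

From now on $s\geq1$. Suppose $g_0=0$, say $z_2=0$. Then $\nu_2=0$. Since there is
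at most one solution of type $2$, all zeros of $R$ have type $1$, and the same is
true of $R-1$. As $\sigma_1=0$, the roots of $P(P-Q)$ differ from their arithmetic
mean by $O(1)$. The symmetric functions of these differences are polynomials in
$x$ which are $O(1)$, so the differences lie in $K$. A root $Y$ of $P$ and a root
$\tilde{Y}$ of $P-Q$ are thus distinct polynomials with $Y_x=\tilde{Y}_x$. By
(\ref{cof}), $(y-Y)/(y-\tilde{Y})$ is an integral, and degree one suffices.

We are left with $g_0\neq0$, so that $\nu_1\nu_2\neq0$. If $\nu_1\nu_2<0$, then
(\ref{bal}) again gives the exception in (C). For the integral (\ref{shape}) of
least degree this can happen only with $(\nu_1,\nu_2)=(n,-1)$, after relabelling.
Then $z_1=nz_2$, which is (\ref{res}) with $N=n$. Moreover $r$ is a polynomial of
type $2$, and the roots of $P$ are $O(x^\ell)$. So $P$ and $y-r$ solve
(\ref{test}), and (c) holds.

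It remains to treat $\nu_i=\kappa n_i$ with $n_1\geq n_2\geq1$ coprime, where we
must dispose of the unknown factor $\kappa$. Put $N=n_1+n_2$ and expand at
$y=\infty$:
\begin{eqnarray}
R^{1/\kappa}=H+S,\qquad S=\sum_{k\geq1}S_ky^{-k}, \label{root}
\end{eqnarray}
where $H\in K[x,y]$ has degree $N$ in $y$ and $S_k\in K[x]$. {\it We claim that
$H$ is itself a first integral.} From $D(H+S)=0$ we have
\begin{eqnarray}
\fl\qquad DH=-S_{1,x}=:\beta(t,x),\qquad
S_{k+1,x}=-S_{k,t}-kfS_k-(k-1)gS_{k-1}. \label{tail}
\end{eqnarray}

We first bound the degree of $\beta$. Choose zeros $Y$ and $Z$ of $R$ of types
$1$ and $2$. By (\ref{gap}),
\begin{eqnarray}
\fl\qquad R^{1/\kappa}=\sum_{i,j\geq0}\gamma_{ij}(y-Y)^{n_1-i}(y-Z)^{n_2-j},
\qquad \gamma_{ij}=O(x^{i\sigma_1+j\sigma_2}),
\end{eqnarray}
where $\sigma_1=-\ell n_2/n_1$ and $\sigma_2=-\ell n_1/n_2$. The value $H(Y)$ is
the constant term of the expansion in descending powers of $y-Y$, namely
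\begin{eqnarray}
H(Y)=\sum_{i+j\leq N}\gamma_{ij}{n_2-j\choose N-i-j}(Y-Z)^{N-i-j}.
\end{eqnarray}
The $(i,j)$ term has degree at most $\ell N(1-i/n_1-j/n_2)$. Its binomial
coefficient vanishes when $i<n_1$ and $j\leq n_2$. Hence $H(Y)=O(1)$, and
(\ref{inv}) and (\ref{log}) give
\begin{eqnarray}
\beta=(\partial_t+Y\partial_x)\big(H(Y)\big)=o(x^{\ell-1}).
\end{eqnarray}

Suppose that $\beta\neq0$, with leading term $\beta_0x^j$, where $j<\ell-1$. Give
$x$ weight $1$ and $y$ weight $\ell$, and denote parts of highest weight by a bar.
Then
\begin{eqnarray}
\bar{D}=y\partial_x-(f_0x^{\ell-1}y+g_0x^{2\ell-1})\partial_y,\nonumber\\
\bar{H}=\alpha^{1/\kappa}(y-z_1x^\ell)^{n_1}(y-z_2x^\ell)^{n_2},
\qquad \bar{D}\bar{H}=0.
\end{eqnarray}
By induction, (\ref{tail}) gives $\deg S_k\leq j+1+(k-1)\ell$, with equality for
$k=1$. So $S$ has weight $j+1-\ell<0$, and $\bar{D}\bar{S}=-\beta_0x^j$.

The polynomial $P-QH^\kappa$ has highest part
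$\kappa\bar{Q}\bar{H}^{\kappa-1}\bar{S}$, and $\bar{Q}$ divides a power of
$\bar{H}$. For a fixed generic $t$, it follows that $\bar{S}$ is a regular function
on the affine curve $\bar{H}=1$. The field $\bar{D}$ is tangent to this curve, so
along it
\begin{eqnarray}
d\bar{S}=-\beta_0\,x^jdx/y. \label{exact}
\end{eqnarray}
At each end of the curve $x\to\infty$ and $y\sim z_ix^\ell$. Since $j-\ell<-1$,
the function $\bar{S}$ is bounded at every end, and so it is constant on each
component. This contradicts (\ref{exact}), because $x$ is constant on no
component. Therefore $\beta=0$, which proves the claim and completes the proof of
(C).

For the integral (\ref{shape}) of least degree we have $N\leq s\leq n$, so $n=N$.
If $n_1>n_2$, then (\ref{bal}) is (\ref{res}), while $1$ and $H$ solve
(\ref{test}). So (c) holds. If $n_1=n_2=1$, write $H=\alpha^{1/\kappa}(y-p)^2+v$
with $p,v\in K[x]$ and $\deg v=2\ell$. Setting $y=p$ in $DH=0$ gives
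$v_t+pv_x=0$, whence $\deg p\leq1$. Take as new variable a solution
$\xi=\xi_1(t)x+\xi_0(t)$ of $\xi_t+p\xi_x=0$. This makes $p=0$ and $v_t=0$. A
change of time then gives $H=y^2+v(x)$, and (a) holds. This proves (A) for
$A_2=0$.

Next we take {\it the case $A_2\neq0$}, with $R$ again the integral (\ref{shape})
of least degree. The $c_k$ are now entire in $x$, but they need not be
polynomials. Choose a ray in the $x$ plane on which the leading term of $a$ has
positive real part for all $t$ in a small disc. For $k\neq0$ the operator
$\partial_x+kA_2$ is bijective on ${\cal L}$, so (\ref{rec}) has a unique formal
solution.

This formal solution is the asymptotic expansion of the true one along the ray,
locally uniformly in $t$. To see this, argue by induction on $k$, using Cauchy's
estimates for the $t$ derivatives. For any $m>0$, the difference $\epsilon$
between $c_k$ and a long enough truncation of its series satisfies
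$(\partial_x+kA_2)\epsilon=O(|x|^{-m})$. Hence
$\epsilon=E^{-k}\big(O(1)+\int E^kO(|x|^{-m})dx\big)=O(|x|^{-m})$.

The two shapes in (\ref{shape}) say that the Hankel matrix
$(c_{s+i+j-1})_{i,j\geq1}$ has rank $0$ or $1$. Its rank cannot increase when we
pass to the expansions. We thus obtain a formal integral of the shape
(\ref{shape}) and of degree at most $n$. From now on $\rho$ and $c_k$ refer to
this formal integral.

If $M=1$, its $s$th root is a formal integral $\alpha^{1/s}E(y+c)$. With
$b=\dot{\alpha}/(s\alpha)$ this means
\begin{eqnarray}
(\partial_x+A_2)c=A_1-a_t-b,\qquad (\partial_t+a_t+b)c=A_0. \label{lin}
\end{eqnarray}
The two operators commute, so the compatibility condition
\begin{eqnarray}
(\partial_t+a_t+b)(A_1-a_t-b)=(\partial_x+A_2)A_0 \label{compat}
\end{eqnarray}
holds. Then (\ref{lin}) also has an analytic solution, and degree one suffices,
contrary to our hypothesis.

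So $M\geq2$, and $\sum m_i/(y-Y_i)$ has a zero $p\in{\cal L}$. Since
$\rho_y(p)=0$, we have
\begin{eqnarray}
\frac{(\partial_t+p\partial_x)\big(\rho(p)\big)}{\rho(p)}
+\frac{\dot{\alpha}}{\alpha}+s(a_t+A_2p)=0. \label{crit}
\end{eqnarray}
Now $\deg a_t\leq\deg A_2+1$. So (\ref{log}) gives first $p=O(x)$, and then
$a_t+A_2p=O(1)$. Introduce
\begin{eqnarray}
\eta_i=a_t+A_2Y_i,\qquad \theta=\max_i\deg\eta_i,\qquad B=A_1-2a_t,\nonumber\\
C=a_{tt}+a_t^2+Ba_t-A_{0,x}-A_2A_0.
\end{eqnarray}
Both $B$ and $C$ are polynomials in $x$, and $Y_i=O(x)+O(x^\theta)$. Relation
(\ref{diff}) becomes
\begin{eqnarray}
\eta_i+\eta_j+B=O(1)+O(x^{\theta-1}),\qquad i\neq j. \label{sum}
\end{eqnarray}
Applying $\partial_x+A_2$ to (\ref{inv}) gives, with $\mu=\eta_1+Y_{1,x}$,
\begin{eqnarray}
\mu_t+Y_1(\mu+B)_x+\mu(\mu+B)=C. \label{mu}
\end{eqnarray}

If $\theta\leq0$, then (\ref{sum}) and (\ref{mu}) show that $B$ and $C$ depend on
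$t$ alone. The variable $w=\int_0^xE\,dx$ then satisfies $\ddot{w}+B\dot{w}=\Psi$,
where $\Psi=w_{tt}+Bw_t-EA_0$ and $\Psi_x=Cw_x$. This is a linear equation for
$w$, so degree one again suffices.

Hence $\theta>0$. If $M\geq3$, then (\ref{sum}) forces all $\eta_i$ to have the
same leading term. The sum $\sum m_i/(a_t+A_2p-\eta_i)$ would then have the
leading term of $-s/\eta_1$, whereas it vanishes by the choice of $p$. Thus $M=2$.
After extracting a root, and renaming $\alpha$, $s$ and $c_k$ accordingly, we have
\begin{eqnarray}
\fl\qquad \rho=(y-Y_1)^{n_1}(y-Y_2)^{n_2},\qquad Y_1=p-n_1h,\qquad Y_2=p+n_2h.
\label{two}
\end{eqnarray}
Here $h\in{\cal L}$, $\deg(A_2h)=\theta$, and the pair $(n_1,n_2)$ is admissible
or equals $(1,1)$. By (\ref{sum}) and (\ref{mu}),
$B=(n_1-n_2)A_2h+o(x^\theta)$ and $C=n_1n_2(A_2h)^2+o(x^{2\theta})$. The equation
therefore determines the pair through
\begin{eqnarray}
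\lim_{x\to\infty}\frac{B^2}{C}=\frac{(n_1-n_2)^2}{n_1n_2}. \label{ratio}
\end{eqnarray}

The series in (\ref{two}) might still diverge. {\it We now show that $p$ is a
polynomial in $x$, and that so is $h$ when $n_1\neq n_2$.} Let
$\delta:{\cal L}\to\Omega$ be the universal derivation of the field ${\cal L}$
over $K(x)$. Thus $\delta\phi=0$ exactly when $\phi$ is algebraic over $K(x)$. The
operators $\partial_t$ and $\partial_x$ act on $\Omega$ by
$\partial(\phi\,\delta\psi)=(\partial\phi)\delta\psi+\phi\,\delta(\partial\psi)$,
and they commute.

For $j=1,2$ let $W_j\subset\Omega$ be the kernel of $\partial_x+jA_2$. It is a
vector space over $K$ which is preserved by $\partial_t+ja_t$. So its
${\cal L}$-span $\Omega_j$ is preserved by $\partial_t$ and $\partial_x$.

The union of $K$-bases of $W_1$ and $W_2$ is linearly independent over ${\cal L}$.
Otherwise take a shortest relation $\sum\phi_k\omega_k=0$, with
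$\omega_k\in W_{j_k}$ and $\phi_1=1$. Applying $\partial_x+j_1A_2$ gives a shorter
relation, whose coefficients $\phi_{k,x}+(j_1-j_k)A_2\phi_k$ must all vanish. Then
$j_k=j_1$ and $\phi_k\in K$ for every $k$, a contradiction.

By (\ref{rec}) we have $\delta c_1\in W_1$ and
$(\partial_x+2A_2)\delta c_2\in\Omega_1$. For $\omega\in W_1$ the operator
$\partial_x+2A_2$ sends $\phi\omega$ to $(\phi_x+A_2\phi)\omega$, so it maps
$\Omega_1$ onto itself. Hence $\delta c_2\in\Omega_1\oplus\Omega_2$. Since
$Y_1\neq Y_2$ and
\begin{eqnarray}
n_1Y_1+n_2Y_2=-c_1,\qquad n_1Y_1^2+n_2Y_2^2=c_1^2-2c_2, \label{newton}
\end{eqnarray}
both $\delta Y_i$ lie in $\Omega_1\oplus\Omega_2$ as well. Applying $\delta$ to
(\ref{inv}) we get
\begin{eqnarray}
(\partial_t+Y_i\partial_x+Y_{i,x}+2A_2Y_i+A_1)\,\delta Y_i=0, \label{var}
\end{eqnarray}
and each of the two components of $\delta Y_i$ satisfies this equation.

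Suppose that the component in $\Omega_j$ is non-zero, and write it as
$\sum\phi_k\omega_k$ in a basis of $W_j$. Choose $k$ with $\deg\phi_k$ largest.
The coefficient of $\omega_k$ in (\ref{var}), divided by $\phi_k$, gives
\begin{eqnarray}
(2-j)\eta_i+B=o(x^\theta).
\end{eqnarray}
For $j=1$ this contradicts (\ref{sum}), because both $\eta_1$ and $\eta_2$ have
degree $\theta$. For $j=2$ it forces $n_1=n_2$. By (\ref{newton}) we conclude that
$\delta c_1\in\Omega_1\cap\Omega_2=\{0\}$ in every case. If $n_1\neq n_2$, then
$\delta Y_1=\delta Y_2=0$, so that every $c_k$ is algebraic over $K(x)$.

An algebraic element $c$ with $(\partial_x+kA_2)c\in K[x]$, $k\geq1$, is a
polynomial. Indeed, its conjugates solve the same equation, so $c$ is rational by
uniqueness, and a pole of $c$ would leave an uncancelled pole in $c_x$. If
$n_1=n_2$, it follows that $p=-c_1/2$ is a polynomial. If $n_1\neq n_2$, it follows
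by induction that all $c_k$ are polynomials. Then so are
\begin{eqnarray}
\fl\quad \sum_in_i(Y_i+c_1/s)^2=n_1n_2sh^2,\qquad
\sum_in_i(Y_i+c_1/s)^3=n_1n_2s(n_1-n_2)h^3,
\end{eqnarray}
and hence also $h$ and $p=(n_1-n_2)h-c_1/s$.

Since $\deg p\leq1$, an affine change of $x$ makes $p=0$, as before. Now
(\ref{crit}) gives $a_t=O(1)$, so that $a_t=0$, and it shows that $\alpha h^s$ is
independent of $t$. After the change $d\tau=\alpha^{-1/s}dt$ the formal integral
$R$ is the second expression in (\ref{ints}), with $a$ and $h$ independent of
time. Computing $\Phi=yR_x/R_y$ gives (\ref{nfb}), or (\ref{nfa}) if $n_1=n_2$. The
corresponding true integral (\ref{ints}) has degree at most $n$, and hence exactly
$n$. This completes the proof of (A).

The conditions in (c) can be checked by differentiation and linear algebra alone.
When $n_2=-1$, the coefficient of $x^j$ in $r$, for $j<\ell$, first enters
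(\ref{inv}) at order $x^{j+\ell-1}$, with the non-zero factor $(j-\ell N)z_2$. So
there is a single candidate for $r$, and it is found recursively. Equating
coefficients in (\ref{test}) then gives $\dot{\bf P}=U(t){\bf P}$ and
$V(t){\bf P}=0$, where ${\bf P}$ is the vector of the $m$ unknowns $P_{ij}$. Put
\begin{eqnarray}
V_0=V,\qquad V_{k+1}=\dot{V}_k+V_kU.
\end{eqnarray}
Every solution is annihilated by all $V_k$. The span of their rows stops growing
after at most $m$ steps, and their common kernel is preserved by
$\dot{\bf P}=U{\bf P}$. {\it Hence (\ref{test}) has two independent solutions
exactly when the rows of $V_0,\ldots,V_{m-1}$ have rank at most $m-2$.}

As a first example, let $k\neq0$, let $q\geq1$ and $N\geq2$ be integers, and
consider
\begin{eqnarray}
\ddot{x}+kx^q\dot{x}+\frac{Nk^2}{(q+1)(N+1)^2}x^{2q+1}=0. \label{ex1}
\end{eqnarray}
For $N=q+1$ this is the main example of \cite{CSL}. For any $N$, put
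$k_1=k/((q+1)(N+1))$. Equation (\ref{ex1}) is linearized by
\begin{eqnarray}
X=k_1t-\frac{1}{qx^q},\qquad
dT=\frac{(\dot{x}+Nk_1x^{q+1})^N}{x^{q+1}}\,dt, \label{ex1t}
\end{eqnarray}
because $I_1=dX/dT$ is the reciprocal of the second integral in (\ref{ints}), with
$a=0$, $h=k_1x^{q+1}$ and $(n_1,n_2)=(N,-1)$. The quantity
$u=\dot{x}+Nk_1x^{q+1}$ satisfies $\dot{u}=-(q+1)k_1x^qu$. So the general solution
is, in parametric form,
\begin{eqnarray}
x^{q+1}=\frac{u-I_1u^N}{(N-1)k_1},\qquad
t=I_2-\int\frac{du}{(q+1)k_1\,u\,x^q}.
\end{eqnarray}

In this example $\ell=q+1$ and $z_1/z_2=N$. We saw that a fractional-linear
integral can be taken either linear in $y$, when (\ref{bal}) forces $g_0=0$, or
with $s=0$, when $\sigma_i=1$ for some $i$. The first is impossible here, and the
second requires $N=q+1$. {\it So for $N\neq q+1$ no GLT of degree less than $N$
linearizes (\ref{ex1})}, by (A). This proves (B).

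Equation (\ref{ex1}) has the form (\ref{nfb}) with $a'=0$. Our second example
shows that class (c) contains more than such equations. Let $\ddot{u}=6u^2+c$,
with $c$ constant and $\dot{u}\neq0$, and consider the following case of equation
X of the Painlev\'e--Gambier list \cite{In}:
\begin{eqnarray}
\ddot{x}+x\dot{x}-x^3+12u(t)x-12\dot{u}(t)=0. \label{ex2}
\end{eqnarray}
Here $\ell=2$, the pair is $(2,1)$, and degree one is excluded as above. The
classical substitution $w=(\dot{x}+x^2)/6-u$ gives $\dot{w}=\dot{u}+x(w-u)$ and
$\ddot{w}=6w^2+c$. Hence
\begin{eqnarray}
R=\big(\dot{u}+x(w-u)\big)^2-4w^3-2cw
\end{eqnarray}
is an integral, and $X=t$, $dT=R\,dt$ is a GLT of the least degree, which is $3$.

Since $\sigma_1,\sigma_2<0$, relations (\ref{mean}) and (\ref{gap}) show that any
two cubic polynomial integrals have the same $\dot{\alpha}/\alpha$. A combination
of them has lower degree and is therefore constant. So $R_y$ is unique up to a
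constant factor. Its discriminant is proportional to
$x^4-24ux^2+24\dot{u}x-24c$, which is not a square in $K(x)$. For (\ref{nfb}) with
$a=0$ and this pair, by contrast, $R_y=3y(y+2h)$ splits. Thus (\ref{ex2}) is not
affinely equivalent to an equation of that form.

To summarize, we have determined when a polynomial SNODE with time dependent
coefficients needs a GLT of degree greater than one, and which degree it needs.
The answer is a pair of normal forms, except in the resonant Li\'enard class (c),
where it is a finite rank test. We have not obtained a closed list of the
equations which pass this test. We have also left open rational $G$ outside the
range of (C), and equations which are not polynomial in $x$.

\end{document}
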